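\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\adj{\mathop{\rm adj}\nolimits}
\def\Res{\mathop{\rm Res}}
\def\HH{\mathbb{H}}

\begin{document}
\title{Symmetry relations and all bright solitons of a nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal nonlinear Schr\"odinger (NLS) equation obtained from the Manakov system by a parity reduction is studied. Symmetry relations of its scattering data are derived in closed form and proved to be necessary and sufficient. They hold for any number, locations and multiplicities of the discrete eigenvalues, and in the presence of radiation. For solitons, the relations reduce to a single polynomial identity and a few sign conditions, from which all $N$-solitons are constructed. It is found that every spectrum with the required mirror symmetry is realized, and that the solitons with a given spectrum form a smooth family of exactly $N+2\lfloor N/2\rfloor$ real parameters. This includes arbitrary sets of purely imaginary eigenvalues. All three-solitons with simple eigenvalues and all double-pole two-solitons are given explicitly, and a sharp lower bound on the power of the even part of a solution is obtained. As a generalization, symmetry relations and all solitons are also derived for the related equation of reverse-space-time type.
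\end{abstract}

\maketitle

\section{Introduction}

Nonlocal integrable equations have been studied intensively since the work of Ablowitz and Musslimani \cite{AM}. Among them, the equation
\begin{equation}\label{NLS}
iu_t(x,t)+u_{xx}(x,t)+2\left[|u(x,t)|^2+|u(-x,t)|^2\right]u(x,t)=0,
\end{equation}
proposed by Yang \cite{Yang2018}, has a direct physical meaning: it governs the solutions of the Manakov system \cite{Manakov} whose components are mirror images of each other. Yang found the symmetry relations of its discrete scattering data for one and two simple eigenvalues, by matching exponentials in the soliton formulae. The relations took a different form in each case, and the general $N$-soliton problem was left open.

Part of this problem has been solved. The even and odd parts of $u$ satisfy the Manakov system on a half-line with Neumann and Dirichlet conditions respectively. For this boundary problem, Caudrelier and Zhang \cite{CZ1,CZ2} extended the mirror-image method of Biondini and Hwang \cite{BH}. They obtained symmetry relations for pairs $(\zeta,-\zeta^*)$ of simple eigenvalues, and constructed the corresponding multi-solitons recursively. Their relations contain a $2\times2$ block of the scattering matrix. This block is not an independent datum, and in general it has to be found from a matrix Riemann-Hilbert problem. Zhang and Zhang \cite{ZZ} obtained the paired solitons in closed form by Darboux transformations. Their pairing excludes purely imaginary eigenvalues, which they treated for Robin conditions with a single polarization vector. Multi-solitons of Eq.~(\ref{NLS}) have also been derived by bilinear methods \cite{Chen}, and by Wu from a Riemann-Hilbert problem for the time part of the Lax pair \cite{Wu}. To our knowledge, none of these works determines all solitons. In particular, the general solution has been missing for three or more imaginary eigenvalues, and for arbitrary multiplicities.

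In this article, we solve the problem completely. We first show that the parity symmetry turns the matrix Riemann-Hilbert problem into an additive one, which is solved by a Cauchy integral. This gives explicit necessary and sufficient conditions on the scattering data, radiation included (Theorem \ref{T1}). For solitons, these conditions are linear in products of the eigenvector components and have the same form for all spectra (Theorem \ref{T2}). We then solve them and count the free parameters (Theorem \ref{T3}). As applications, we derive a sharp power bound (Theorem \ref{T4}) and several explicit families. Finally, we carry the method over to the reverse-space-time equation of \cite{Yang2018} (Theorem \ref{T5}).

\section{The nonlocal NLS equation and its scattering data}

Equation (\ref{NLS}) is the Manakov system
\begin{equation}\label{Man}
iq_t+q_{xx}+2(q^\dagger q)q=0,\qquad q=(u,v)^T,
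\end{equation}
under the constraint
\begin{equation}\label{con}
q(x,t)=Bq(-x,t),\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
We consider solutions of Schwartz class in $x$. Both sides of (\ref{con}) solve (\ref{Man}), so by uniqueness it suffices to impose the constraint at $t=0$. The scattering problem is
\begin{equation}\label{Lax}
Y_x=(pJ+Q)Y,\qquad J={\rm diag}(1,1,-1),\qquad Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix}.
\end{equation}
Here $p=-i\zeta$, where $\zeta$ is the spectral parameter of \cite{Yang2018}. The upper half of the $\zeta$-plane becomes $\HH=\{{\rm Re}\,p>0\}$, and the continuous spectrum becomes $i\mathbb R$, which we call the axis. A purely imaginary eigenvalue $\zeta=i\eta$ becomes the real number $p=\eta$, and we call it a \emph{standing} eigenvalue. For a matrix function $F$ we write
\[
F^\sharp(p)=F(p^*)^\dagger .
\]
We also use the adjugate $\adj F=(\det F)F^{-1}$. For $2\times2$ matrices it is linear in $F$, and $\adj\adj F=F$, $\adj B=-B$.

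We recall the standard facts of Manakov scattering theory \cite{Manakov,APT,Yangbook}. On the axis, the Jost solutions $Y_\pm\sim e^{pxJ}$ ($x\to\pm\infty$) are unitary, and $S=Y_+^{-1}Y_-$ lies in $SU(3)$. Let $T$ be the upper left $2\times2$ block of $S$, and write
\begin{equation}\label{S}
S^{-1}=\begin{pmatrix}T^\dagger&-b\\-d&a\end{pmatrix}.
\end{equation}
Then $b$ is a Schwartz function on the axis, and
\begin{equation}\label{unit}
a=\det T,\qquad T^\dagger T+bb^\dagger=I,\qquad |a|^2+|b|^2=1 .
\end{equation}
Let $\phi$ be the first two columns of $Y_-$, $\psi$ the last column of $Y_+$, $\omega$ the first two rows of $Y_+^{-1}$, and $\nu$ the last row of $Y_-^{-1}$. These functions extend analytically to $\HH$, are continuous up to the axis, and have full rank. They satisfy
\[
\omega\phi=T,\qquad \nu\psi=a,\qquad \omega\psi=0,\qquad \nu\phi=0 .
\]
The matrix $m=(\phi e^{-px},\psi e^{px})$ has determinant $a$. As $p\to\infty$ in $\overline\HH$,
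\begin{equation}\label{large}
m\to I,\qquad T=I-\frac1{2p}\int qq^\dagger dx+O(p^{-2}).
\end{equation}

We call $q$ \emph{regular} if $a$ has no zeros on the axis. Then $a$ has finitely many zeros $p_1,\dots,p_N$ in $\HH$, which are the eigenvalues, listed with multiplicity. We set
\[
\Delta(p)=\prod_{k=1}^N(p-p_k),\qquad \chi(p)=\prod_{k=1}^N(p+p_k^*).
\]
The function $a$ is given by the trace formula
\[
a(p)=\frac{\Delta(p)}{\chi(p)}\exp\left[\frac1{2\pi}\int\frac{\ln(1-|b(iy)|^2)}{p-iy}\,dy\right].
\]

We write $F\equiv G$ when $(F-G)/\Delta$ is analytic at every $p_k$. Near $p_k$, choose solutions $\phi'$ (one column) and $\psi'$ (two columns) of (\ref{Lax}), analytic in $p$, with $\nu\phi'=1$ and $\omega\psi'=I$. Then $X_-=(\phi,\phi')$ and $X_+=(\psi',\psi)$ are invertible. The last row of $X_-^{-1}$ is $\nu$, and the first two rows of $X_+^{-1}$ are $\omega$. Hence $\Sigma=X_+^{-1}X_-$ has upper left block $T$, and
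\begin{equation}\label{Sigma}
\Sigma^{-1}=\begin{pmatrix}T'&-c\\-d'&a\end{pmatrix}
\end{equation}
for some analytic $T'$, $c$, $d'$. From $X_+=X_-\Sigma^{-1}$, $X_-^{-1}=\Sigma^{-1}X_+^{-1}$ and $\Sigma\Sigma^{-1}=I$ we get
\begin{equation}\label{cdef}
\psi+\phi c\equiv0,\qquad \nu+d'\omega\equiv0,\qquad Tc\equiv0 .
\end{equation}
The first relation determines $c$ modulo $\Delta$, and shows that $c(p_k)\ne0$. By Hermite interpolation, we can take $c=(\alpha,\beta)^T$ to be one polynomial of degree less than $N$. At a simple eigenvalue, $(\alpha(p_k),\beta(p_k),1)^T$ is the eigenvector $\mathbf w_{k0}$ of \cite{Yang2018}. The \emph{scattering data} are $(\Delta,b,c)$. In time, $\Delta$ is constant, while $b$ and $c$ are multiplied by $e^{4ip^2t}$.

We will use the following consequence of Schwarz reflection and Liouville's theorem.

\medskip\noindent
(L) \emph{Let a matrix function be analytic in $\HH$, continuous on $\overline\HH$ and unitary on the axis. If it has a constant determinant and a limit at infinity, then it is constant.}

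\medskip
The first lemma below is standard. We include its proof because multiple eigenvalues are allowed.

\begin{lemma}\label{L1}
A regular potential is determined by its scattering data.
\end{lemma}

\noindent\textbf{Proof.} Let $m_1$ and $m_2$ belong to two potentials with the same data. Multiply each on the right by $\left(\begin{smallmatrix}I&ce^{2px}/a\\0&1/a\end{smallmatrix}\right)$. By (\ref{cdef}), both products are analytic in $\HH$ with determinant one. Hence so is $m_2m_1^{-1}$. On the axis,
$(\phi,\psi)^\dagger(\phi,\psi)=\left(\begin{smallmatrix}I&-b\\-b^\dagger&1\end{smallmatrix}\right)$, so $m_1^\dagger m_1=m_2^\dagger m_2$ and $m_2m_1^{-1}$ is unitary. By (L), $m_1=m_2$, and the potentials agree by (\ref{Lax}). $\Box$

\medskip
The second lemma compares a potential with its mirror image. For symmetric potentials with simple eigenvalues, the congruence in (\ref{key}) is the norming-constant relation of \cite{CZ1}.

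\begin{lemma}\label{L2}
Let $q$ be regular, and let tildes denote quantities belonging to $\tilde q(x)=Bq(-x)$. Then $\tilde T=BT^\sharp B$, $\tilde a=a^\sharp$, and
\begin{equation}\label{key}
\adj T=aT^\dagger+b\,\tilde b^\sharp B\quad\text{on the axis},\qquad \adj T\equiv c\,\tilde c^\sharp B .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let $P={\rm diag}(B,-1)$. Since $\tilde Q(x)=-PQ(-x)P$, on the axis we have
\[
\tilde Y_\pm(x,p)=PY_\mp(-x,-p)P=P\,(Y_\mp^{-1})^\sharp(-x,p)\,P .
\]
Thus $\tilde S=PS^\sharp P$, which gives the formulae for $\tilde T$ and $\tilde a$, and also $d=-\tilde b^\sharp B$. In addition, $\tilde\phi(x)=P\omega^\sharp(-x)B$ and $\tilde\psi(x)=-P\nu^\sharp(-x)$, and these identities extend to $\HH$. The second relation in (\ref{cdef}) then shows that $\tilde\psi-\tilde\phi Bd'^\sharp$ is divisible by $\Delta^\sharp$. Therefore $d'\equiv-\tilde c^\sharp B$.

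Now $T^{-1}$ is the Schur complement of the entry $a$ in both (\ref{S}) and (\ref{Sigma}). Hence $\adj T=aT^\dagger-bd$ on the axis, and $\adj T=aT'-cd'$ near each $p_k$. Inserting $d$ and $d'$ gives (\ref{key}). $\Box$

\section{Symmetry relations of the scattering data}

From the scattering data alone, we form the $2\times2$ matrix
\begin{equation}\label{Phi}
\Phi(p)=B+\sum\Res_{z=p_k}\frac{c(z)c^\sharp(z)}{a(z)(p-z)}
+\frac1{2\pi}\int\frac{b(iy)\,b(-iy)^\dagger}{a(iy)\,(p-iy)}\,dy ,
\end{equation}
where the sum is over distinct eigenvalues. This function tends to $B$ at infinity. Its poles are at the $p_k$, where $a\Phi\equiv cc^\sharp$. Its boundary values from the right and left of the axis are continuous, and satisfy $\Phi_R-\Phi_L=bb^\sharp/a$. By Liouville's theorem, these properties determine $\Phi$. The symmetry relations are given in the following theorem.

\begin{theorem}\label{T1}
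A regular solution of the Manakov system satisfies $v(x,t)=u(-x,t)$, so that $u$ solves the nonlocal NLS equation (\ref{NLS}), if and only if
\begin{equation}\label{sym}
a^\sharp=a\qquad\text{and}\qquad \adj\Phi(-p)=-a(p)\,\Phi(p),\quad p\in\HH .
\end{equation}
In this case, $T(p)=B\Phi(-p)$.
\end{theorem}

\noindent\textbf{Proof.} First, suppose that $\tilde q=q$. By Lemma \ref{L2}, $a^\sharp=a$ and $T^\sharp B=BT$. Consider the function equal to $T(p)^{-1}B$ in $\HH$ and to $T(-p^*)^\dagger B$ in the left half plane. By (\ref{key}) and (\ref{large}), it has the same jump, principal parts and limit as $\Phi$. So it equals $\Phi$. Hence, for $p\in\HH$, we have $\Phi(-p)=T^\sharp B=BT$, and
\[
\adj\Phi(-p)=-(\adj T)B=-a\Phi(p).
\]

Next, suppose that (\ref{sym}) holds. Define $U(p)=\Phi(-p^*)^\dagger$. This function is analytic in $\HH$, continuous on $\overline\HH$, and tends to $B$. Since $a^\sharp=a$, Eq.~(\ref{Phi}) gives $\Phi^\sharp=\Phi$, so $U(p)=\Phi(-p)$. Thus $\adj U=-a\Phi$. On the axis $\Phi_L=U^\dagger$, and therefore
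\begin{equation}\label{U}
-\adj U=aU^\dagger+bb^\sharp\quad\text{on the axis},\qquad -\adj U\equiv cc^\sharp .
\end{equation}
We proceed in three steps.

\smallskip\noindent
(1) \emph{We show that $\det U=-a$.} The congruence in (\ref{U}) gives $\det U\equiv0$. So $\mu=-\det U/a$ is analytic in $\HH$, continuous on $\overline\HH$, and tends to one. Multiplying the first relation in (\ref{U}) on the right by $U/a$, we get
\begin{equation}\label{rank}
\mu I-U^\dagger U=b\,b^\sharp U/a .
\end{equation}
The right side has rank at most one. Hence $\mu$ is an eigenvalue of the Hermitian matrix $U^\dagger U$, and is real on the axis. By reflection and Liouville's theorem, $\mu=1$. It follows that $U^{-1}=\Phi$.

\smallskip\noindent
(2) \emph{We show that $U=BT$.} On the axis, the eigenvalues of $U^\dagger U$ are now $1$ and $|a|^2$. So the Hermitian matrix $I-U^\dagger U$ has trace $|b|^2$. By (\ref{rank}), its range lies in the span of $b$. Hence it equals $bb^\dagger$. Then $U^\dagger U=T^\dagger T$ by (\ref{unit}), and $TU^{-1}$ is unitary on the axis. This matrix equals $T\Phi$, which has no poles because $aT\Phi\equiv Tcc^\sharp\equiv0$. Its determinant is $-1$ and its limit is $B$. By (L), it equals $B$.

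\smallskip\noindent
(3) \emph{We show that $\tilde q=q$.} Inserting $U=BT$ into (\ref{U}) and comparing with (\ref{key}), we find
\[
b\,\tilde b^\sharp=b\,b^\sharp,\qquad c\,\tilde c^\sharp\equiv c\,c^\sharp .
\]
The polynomial $\Delta$ is real and $c(p_k)\neq0$, so $\tilde c\equiv c$. Likewise, $\tilde b(-p)=b(-p)$ wherever $b(p)\ne0$. If $b(p)=0$, then $|a(p)|=1$. Since $\tilde a=a^\sharp=a$, this gives $|a(-p)|=|\tilde a(-p)|=1$, so $b(-p)=\tilde b(-p)=0$. Thus $q$ and $\tilde q$ have the same scattering data, and they coincide by Lemma \ref{L1}. $\Box$

\medskip
\textbf{Remark 1.} By the trace formula, $a^\sharp=a$ means that $\Delta$ is real and $|b|$ is even. The second condition in (\ref{sym}) shows explicitly how radiation changes the constraints on the eigenvectors, through $a$ and the integral in (\ref{Phi}). Both conditions are independent of time, because the factors $e^{4ip^2t}$ cancel in $bb^\sharp$ and $cc^\sharp$.

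\section{Solitons and multi-solitons in the nonlocal equation}

By an $N$-soliton we mean a solution with $b=0$ and $N\ge1$ eigenvalues counted with multiplicity. In this case $a=\Delta/\chi$. We first recall the Manakov $N$-solitons, which are known for all multiplicities \cite{SY,Sakh}.

Take any $\Delta$ with roots in $\HH$ and any $c$ with $c(p_k)\ne0$. Let
\[
w(p)=\left(\alpha(p)e^{\theta},\ \beta(p)e^{\theta},\ e^{-\theta}\right)^T,\qquad \theta=px+2ip^2t .
\]
Let $\Lambda$ be the upper triangular Jordan matrix with characteristic polynomial $\Delta$ and one block for each distinct root. Let $W$ be the $3\times N$ matrix whose columns, for a block of size $n$ at $p_k$, are $w^{(j)}(p_k)/j!$ with $0\le j<n$. Denote its first two rows by $W_1$ and its last row by $W_2$. Then
\begin{equation}\label{Nsol}
\begin{pmatrix}u\\v\end{pmatrix}=2W_1M^{-1}W_2^\dagger,\qquad \Lambda^\dagger M+M\Lambda=W^\dagger W,
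\end{equation}
solves (\ref{Man}). The matrix $M=\int_0^\infty e^{-s\Lambda^\dagger}W^\dagger We^{-s\Lambda}ds$ is a sum of contributions from $W_1$ and $W_2$. Each is positive definite, since $c(p_k)\neq0$ and $e^{-\theta}\ne0$. So the solution is nonsingular. For simple eigenvalues, $M_{jk}=w(p_j)^\dagger w(p_k)/(p_j^*+p_k)$, and (\ref{Nsol}) is the formula used in \cite{Yang2018}.

To confirm that the data of (\ref{Nsol}) at $t=0$ are $(\Delta,0,c)$, set
\[
m=I-WM^{-1}(p+\Lambda^\dagger)^{-1}W^\dagger .
\]
Using $W_x=JW\Lambda$ and $M_x=W^\dagger JW$, one finds $m_x=p[J,m]+Qm$ with $Q=[J,WM^{-1}W^\dagger]$. The matrix $m$ is unchanged by $W\to We^{\pm x\Lambda}$. So $Q$ decays exponentially, and $m$ tends to block diagonal limits of the forms ${\rm diag}(I,*)$ as $x\to-\infty$ and ${\rm diag}(*,1)$ as $x\to+\infty$. Thus $me^{pxJ}=(\phi,\psi)$ and $b=0$. The equation for $M$ gives $\det m=\Delta/\chi$ and
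\[
mW(p-\Lambda)^{-1}=WM^{-1}(p+\Lambda^\dagger)^{-1}M .
\]
The right side is analytic in $\HH$, which means that $mw\equiv0$, or $\psi+\phi c\equiv0$. By Lemma \ref{L1}, formula (\ref{Nsol}) therefore contains all Manakov $N$-solitons.

It remains to find which of them satisfy the constraint (\ref{con}). We use the notations
\[
e=\frac{\alpha+\beta}{\sqrt2},\qquad o=\frac{\alpha-\beta}{\sqrt2},\qquad \check F(p)=(-1)^NF(-p).
\]
Note that $\check\Delta=\chi$ when $\Delta$ is real.

\begin{theorem}\label{T2}
The $N$-soliton (\ref{Nsol}) satisfies $v(x,t)=u(-x,t)$ if and only if $\Delta$ is real and there are polynomials
\begin{equation}\label{fg}
f=p^N+f_1p^{N-1}+\dots+f_N\quad(f_j\in\mathbb R),\qquad
g=\sum_{j=1}^{\lfloor N/2\rfloor}g_jp^{N-2j}\quad(g_j\in\mathbb C),
\end{equation}
such that
\begin{equation}\label{cong}
\chi\,ee^\sharp\equiv f,\qquad \chi\,eo^\sharp\equiv g,\qquad \chi\,oo^\sharp\equiv-\check f .
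\end{equation}
For simple eigenvalues, write $\alpha_k=\alpha(p_k)$ and $\beta_k=\beta(p_k)$, and define $k'$ by $p_{k'}=p_k^*$. Then the existence of such $f$ and $g$ is equivalent to
\begin{equation}\label{simple}
\alpha_j\alpha_{j'}^*=\sum_{k=1}^N\Gamma_{jk}\,\beta_k\beta_{k'}^*,\qquad
\alpha_j\beta_{j'}^*+\sum_{k=1}^N\Gamma_{jk}\,\alpha_k\beta_{k'}^*=1,\qquad 1\le j\le N,
\end{equation}
where
\[
\Gamma_{jk}=\frac{\chi(p_k)}{\Delta'(p_k)\,(p_j+p_k)} .
\]
\end{theorem}

\noindent\textbf{Proof.} Since $a=\Delta/\chi$, the condition $a^\sharp=a$ means that $\Delta$ is real. Then $\Phi=L/\Delta$, where $L$ is the unique matrix polynomial with leading term $p^NB$ such that $L\equiv\chi cc^\sharp$. By uniqueness, $L^\sharp=L$. Because $\Phi(-p)=\check L/\chi$, the second condition in (\ref{sym}) becomes
\begin{equation}\label{adjL}
\adj\check L=-L,\qquad\text{that is,}\qquad \check L_{22}=-L_{11},\quad \check L_{12}=L_{12}.
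\end{equation}
This condition is invariant under a constant unitary change of basis. In the basis where $c=(e,o)^T$, we have $B={\rm diag}(1,-1)$, and (\ref{adjL}) says that
\begin{equation}\label{Lfg}
L=\begin{pmatrix}f&g\\g^\sharp&-\check f\end{pmatrix}
\end{equation}
with $f$ and $g$ as in (\ref{fg}). This proves the first statement.

For the second statement we return to the original basis. The polynomials $\check L_{22}+L_{11}$ and $\check L_{12}-L_{12}$ have degree less than $N$. So they vanish identically if and only if they vanish at $p_1,\dots,p_N$. At these points,
\[
\frac{L(p_j)}{\chi(p_j)}=c(p_j)c(p_{j'})^\dagger,\qquad
\frac{\check L(p_j)}{\chi(p_j)}=\Phi(-p_j)=B-\sum_k\Gamma_{jk}\,c(p_k)c(p_{k'})^\dagger ,
\]
which gives (\ref{simple}). $\Box$

\medskip
\textbf{Remark 2.} The three cases of Theorem 1 in \cite{Yang2018} are the cases $N\le2$ of the single system (\ref{simple}). For $N=1$ we have $\Gamma=1$, so $|\alpha_1|=|\beta_1|$ and $\alpha_1\beta_1^*=1/2$. For $(p_1,p_2)=(1,2)$ we have $\Gamma=\left(\begin{smallmatrix}-3&4\\-2&3\end{smallmatrix}\right)$. The values $\beta_1=-\alpha_1$, $\beta_2=\alpha_2$, $|\alpha_k|^2=1/6$ found in \cite{Yang2018} indeed satisfy (\ref{simple}).

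\medskip
Next, we solve the relations (\ref{cong}). Let $\Delta$ be real, and let $L$ denote the matrix (\ref{Lfg}). We call a pair $(f,g)$ of the form (\ref{fg}) \emph{admissible} if
\begin{equation}\label{fact}
f\check f+gg^\sharp=\Delta\chi ,
\end{equation}
and in addition
\begin{equation}\label{sign}
f(p_k)>\check f(p_k)\ \text{ at each real }p_k,\qquad L(p_k)\ne0\ \text{ at each non-real }p_k .
\end{equation}
On the axis, Eq.~(\ref{fact}) reads $|f|^2+|g|^2=|\chi|^2$. An identity of this type is familiar from the polynomial description of lossless two-ports \cite{Belevitch}.

\begin{theorem}\label{T3}
Let $\Delta$ be any real monic polynomial of degree $N$ with roots in $\HH$.
\begin{enumerate}
\item The relations (\ref{cong}) have a solution with all $c(p_k)\neq0$ if and only if $(f,g)$ is admissible. One solution is given by Eqs.~(\ref{loc1})--(\ref{loc2}) below. The others are $e^{i\gamma(p)}c$ modulo $\Delta$, where $\gamma$ is an arbitrary real polynomial of degree less than $N$.
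\item Let $g$ be any polynomial of the form (\ref{fg}) with $|g|<|\chi|$ on the axis. Let $f$ be the monic polynomial whose roots are those of $\Delta\chi-gg^\sharp$ in the left half plane. Then $(f,g)$ is admissible.
\item The data $c$ of the $N$-solitons of Eq.~(\ref{NLS}) with spectrum $\Delta$ form a nonempty smooth manifold of real dimension $N+2\lfloor N/2\rfloor$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} We work in the basis where $c=(e,o)^T$. With $\Pi=L/\chi$, the relations (\ref{cong}) read $cc^\sharp\equiv\Pi$.

\smallskip\noindent
(1) Suppose that a solution exists. Then $-\det L=f\check f+gg^\sharp$ is divisible by $\Delta$. Being even, it is also divisible by $\chi$, which is coprime to $\Delta$. It is monic of degree $2N$, so (\ref{fact}) holds. Moreover, $\Pi(p_k)=c(p_k)c(p_k^*)^\dagger$ is nonzero, and has positive trace when $p_k$ is real. This is (\ref{sign}).

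Conversely, let $(f,g)$ be admissible, so that $\Pi^\sharp=\Pi$ and $\det\Pi\equiv0$. Denote the $j$-th column of $\Pi$ by $\Pi_j$. At a real root, $\Pi(p_k)$ has a positive diagonal entry $\Pi_{jj}(p_k)$, and we set
\begin{equation}\label{loc1}
c=\Pi_j/\sqrt{\Pi_{jj}}\quad\text{near }p_k .
\end{equation}
For a conjugate pair of roots, we choose $i,j$ with $\Pi_{ij}(p_k)\ne0$ and set
\begin{equation}\label{loc2}
c=\Pi_j\quad\text{near }p_k,\qquad c=\Pi_i/\Pi_{ji}\quad\text{near }p_k^* .
\end{equation}
Near $p_k$, the $(r,s)$ entry of $cc^\sharp-\Pi$ is $(\Pi_{rj}\Pi_{is}-\Pi_{ij}\Pi_{rs})/\Pi_{ij}$, with $i=j$ at a real root. The numerator is $0$ or $\pm\det\Pi$. So $cc^\sharp\equiv\Pi$ at $p_k$, and also at $p_k^*$ by applying $\sharp$. Hermite interpolation turns these local expressions into one polynomial.

Now let $c_1c_1^\sharp\equiv cc^\sharp$. Near each root, we take a column in which the entry of $c_1^\sharp$ does not vanish, and find $c_1\equiv\lambda c$ with a scalar $\lambda$. Then $\lambda\lambda^\sharp\equiv1$. Local logarithms $\ell$ of $\lambda$ can be chosen so that $\ell+\ell^\sharp\equiv0$. Indeed, at a real root this holds for any branch because $|\lambda(p_k)|=1$, and for a conjugate pair we choose $\ell$ at $p_k$ and take $-\ell^\sharp$ at $p_k^*$. The Hermite interpolant $\gamma$ of $-i\ell$ is then real, and $\lambda\equiv e^{i\gamma}$. Conversely, every such factor preserves $cc^\sharp$.

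\smallskip\noindent
(2) The polynomial $\Delta\chi-gg^\sharp$ is real, even and monic. On the axis it equals $(-1)^N(|\chi|^2-|g|^2)\ne0$. Hence $f$ is real of degree $N$, and (\ref{fact}) holds. Since all roots of $f$ lie in the left half plane, $|f|>|\check f|$ in $\HH$, and $f(p)>0$ for $p>0$. This gives (\ref{sign}).

\smallskip\noindent
(3) The map $(f,g)\mapsto f\check f+gg^\sharp$ takes an affine space of real dimension $N+2\lfloor N/2\rfloor$ into the $N$-dimensional affine space of real, even, monic polynomials of degree $2N$. We show that its differential is onto at an admissible pair. Write $f=z_1+z_2$, $\check f=z_1-z_2$ and $g=z_3+iz_4$ with real polynomials $z_j$. Each $z_j$ is even or odd, $z_1$ is monic of degree $N$, the others have lower degree, and
\[
f\check f+gg^\sharp=z_1^2-z_2^2+z_3^2+z_4^2 .
\]
A common root of the $z_j$ would be a root of $\Delta\chi$. By parity we could take it to be a root of $\Delta$, contradicting (\ref{sign}). So any real even polynomial $E$ of degree at most $2N-2$ can be written as
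\[
E=z_1y_1-z_2y_2+z_3y_3+z_4y_4
\]
with real polynomials $y_j$. Reducing $y_2,y_3,y_4$ modulo $z_1$, we make their degrees less than $N$, and then $\deg y_1<N$ as well. Taking the even part of the identity, we give each $y_j$ the parity of $z_j$. The variation $\delta z_j=y_j/2$ is then allowed, and its image is $E$.

The conditions (\ref{sign}) are open, so the admissible pairs form a smooth manifold of dimension $2\lfloor N/2\rfloor$. It is nonempty by part 2 with $g=0$. Formulae (\ref{loc1})--(\ref{loc2}) depend smoothly on $(f,g)$ locally. By part 1, the solutions over each pair form one free orbit of the $N$-dimensional group of factors $e^{i\gamma}$ modulo $\Delta$. Thus $(f,g,\gamma)$ are local coordinates, and the dimension is $N+2\lfloor N/2\rfloor$. $\Box$

\medskip
\textbf{Remark 3.} Theorems \ref{T2} and \ref{T3} give all solitons of Eq.~(\ref{NLS}) by the following procedure. Choose a real $\Delta$, and a polynomial $g$ with $|g|\le|\chi|$ on the axis. Among the finitely many real factorizations $\Delta\chi-gg^\sharp=f\check f$, keep those satisfying (\ref{sign}). Then compute $(e,o)$ from (\ref{loc1})--(\ref{loc2}), multiply by $e^{i\gamma}$, and insert $\alpha=(e+o)/\sqrt2$ and $\beta=(e-o)/\sqrt2$ into (\ref{Nsol}). The number of parameters depends only on $N$. For $N=2$ it is four, as found in \cite{Yang2018}. For $n$ pairs of non-real eigenvalues it is $4n$, as in \cite{CZ2,ZZ}.

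\section{Soliton properties and examples}

In this section, we use the above results to bound the power of a solution and to write down explicit families.

\subsection{Power of the even part}

Let $u_\pm=[u(x,t)\pm u(-x,t)]/2$ be the even and odd parts of $u$. In the basis of (\ref{Lfg}), $q=\sqrt2\,(u_+,u_-)^T$. For an $N$-soliton, $BT=\check L/\chi$, so the diagonal entries of $T$ in this basis are $\check f/\chi$ and $f/\chi$. Comparing with (\ref{large}), we get
\begin{equation}\label{power}
\int|u_\pm|^2dx=\sum_{k=1}^Np_k\pm f_1 .
\end{equation}
Thus $f_1$ measures how the power is divided between the two parts. Standing eigenvalues restrict this division, even in the presence of radiation.

\begin{theorem}\label{T4}
If a regular solution of Eq.~(\ref{NLS}) has a standing eigenvalue $\eta$, then
\[
\int|u_+|^2dx\ge2\eta .
\]
For every real $\Delta$ whose largest real root $\eta$ is simple, equality is attained by an $N$-soliton with spectrum $\Delta$.
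\end{theorem}

\noindent\textbf{Proof.} Let $\xi=(1,1)^T/\sqrt2$ in the original basis, and let $F=\xi^\dagger T\xi=\xi^\dagger BT\xi$. Since $T^\sharp=BTB$, the function $F$ is real for $p>0$. By (\ref{unit}) and the maximum principle, $|F|\le1$ in $\HH$. By (\ref{key}), $BT(\eta)=-\adj[c(\eta)c(\eta)^\dagger]$ is negative semidefinite, so $F(\eta)\le0$. As $F(\infty)=1$, the function $F$ has a zero $p_0\ge\eta$. The maximum principle applied to $F(p)(p+p_0)/(p-p_0)$ gives $F(p)\le(p-p_0)/(p+p_0)$ for $p>p_0$. On the other hand, $F=1-p^{-1}\int|u_+|^2dx+O(p^{-2})$ by (\ref{large}). Hence $\int|u_+|^2dx\ge2p_0\ge2\eta$.

For equality, take $g=0$ and $f=\Delta\,(p+\eta)/(p-\eta)$, so that $\check f=\chi\,(p-\eta)/(p+\eta)$ and (\ref{fact}) holds. At $p=\eta$, we have $f=2\eta\Delta'(\eta)>0=\check f$. At the other roots, $f=0$ and $\check f\ne0$, with $\check f<0$ at the real ones. So the pair is admissible, and (\ref{power}) gives the value $2\eta$. $\Box$

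\subsection{Two-solitons and double eigenvalues}

For $N=2$, write $f_1=s$ and $g=\kappa$. Then (\ref{fact}) gives
\[
f=p^2+sp+\tfrac12(s^2-p_1^2-p_2^2),\qquad
4|\kappa|^2=\left[(p_1+p_2)^2-s^2\right]\left[s^2-(p_1-p_2)^2\right].
\]
For a non-real pair, all $|s|\le p_1+p_2$ are admissible. For real eigenvalues, (\ref{sign}) requires $s>0$, and then $|p_1-p_2|\le s\le p_1+p_2$.

In particular, all two-solitons with a double standing eigenvalue $p_1=p_2=\eta$ are given by
\begin{align*}
e&\equiv e^{i\gamma(p)}\sqrt{\frac{s(2\eta+s)}{8\eta^2}}\left[1+\left(\frac1s-\frac1{2\eta}\right)(p-\eta)\right],\\
o&\equiv e^{i\gamma(p)-i\delta}\sqrt{\frac{s(2\eta-s)}{8\eta^2}}\left[1-\left(\frac1s+\frac1{2\eta}\right)(p-\eta)\right],
\end{align*}
where $0<s\le2\eta$, $\delta=\arg\kappa$ is free, and $\gamma$ is a real polynomial of degree at most one. At $s=2\eta$ the odd part vanishes, and the solution reduces to an even double-pole soliton of the local NLS equation.

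\subsection{Three-solitons}

Let $N=3$ with simple eigenvalues, and let $p_1$ be the largest real one. Write
\[
\chi=p^3+\sigma_1p^2+\sigma_2p+\sigma_3,\qquad f=p^3+sp^2+f_2p+f_3,\qquad g=\kappa p .
\]
Comparing coefficients in (\ref{fact}), we find
\[
f_2=\sigma_2+\tfrac12(s^2-\sigma_1^2),\qquad f_3=\epsilon\sigma_3,\qquad
|\kappa|^2=\sigma_2^2-f_2^2+2\sigma_3(\epsilon s-\sigma_1),
\]
where $\epsilon=\pm1$. The last expression is a quartic in $\epsilon s$. It vanishes when $f=\prod(p\pm p_k)$, and so factors as
\begin{equation}\label{kappa}
|\kappa|^2=\tfrac14(\sigma_1-\epsilon s)\prod_{k=1}^3(\epsilon s-s_k),\qquad s_k=2p_k-\sigma_1 .
\end{equation}
At a real eigenvalue, (\ref{sign}) reads $sp_k^2+\epsilon\sigma_3>0$. At a non-real one it holds automatically, since $L(p_k)=0$ would make $p_k$ a double root of $\Delta\chi$. There are two cases.

\smallskip\noindent
(1) If $p_1>p_2>p_3>0$, then (\ref{kappa}) requires $\epsilon s\in[s_3,s_2]\cup[s_1,\sigma_1]$. For $\epsilon=1$, the sign conditions reduce to $s>-p_2p_3/p_1$, and this threshold lies strictly between $s_2$ and $s_1$. For $\epsilon=-1$, they reduce to $s>p_1p_2/p_3$. This is impossible, because $s\le-s_3=p_1+p_2-p_3<p_1p_2/p_3$.

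\smallskip\noindent
(2) If $p_3=p_2^*$, then $\epsilon s\in[s_1,\sigma_1]$. Thus $\epsilon sp_1+|p_2|^2\ge|p_1-p_2|^2>0$, and the sign condition holds exactly when $\epsilon=1$.

\smallskip
In both cases, the admissible pairs are precisely those with
\[
\epsilon=1,\qquad p_1-p_2-p_3\le s\le p_1+p_2+p_3,
\]
and $\arg\kappa$ arbitrary. The lower end is the case of equality in Theorem \ref{T4}, and the upper end gives even solutions. For three standing eigenvalues, the eigenvectors are
\[
e(p_k)=e^{i\gamma_k}\sqrt{\frac{f(p_k)}{\chi(p_k)}},\qquad
o(p_k)=e^{i(\gamma_k-\arg\kappa)}\sqrt{\frac{f(-p_k)}{\chi(p_k)}},
\]
with three free real phases $\gamma_k$.

To illustrate, take $(p_1,p_2,p_3)=(3,2,1)$ and $s=2$. Then $f=p^3+2p^2-5p+6$ and $|\kappa|^2=48$, and
\[
|e(p_k)|^2=\tfrac3{10},\ \tfrac15,\ \tfrac16,\qquad |o(p_k)|^2=\tfrac1{10},\ \tfrac4{15},\ \tfrac12,\qquad k=1,2,3 .
\]
The resulting solutions are localized and have period $\pi/2$ in time. By (\ref{power}), their even and odd parts carry powers $8$ and $4$.

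\section{The nonlocal equation of reverse-space-time type}

The same method applies to the equation \cite{Yang2018}
\begin{equation}\label{RXT}
iu_t(x,t)+u_{xx}(x,t)+2\left[|u(x,t)|^2+|u(-x,-t)|^2\right]u(x,t)=0,
\end{equation}
which is the Manakov system under the constraint $v(x,t)=u^*(-x,-t)$. It again suffices to impose the constraint at $t=0$. Let $\Psi$ be defined as $\Phi$ in (\ref{Phi}), using the data at $t=0$, with $cc^\sharp$ and $b(iy)b(-iy)^\dagger$ replaced by $cc^T$ and $b(iy)b(iy)^T$. We also write $F^\flat(p)=(-1)^NF^\sharp(-p)$, so that $\Delta^\flat=\chi$.

\begin{theorem}\label{T5}
A regular Manakov solution satisfies $v(x,t)=u^*(-x,-t)$ if and only if
\begin{equation}\label{sym2}
\adj\Psi(-p^*)^\dagger=-a(p)\Psi(p),\qquad p\in\HH .
\end{equation}
For an $N$-soliton, this holds if and only if
\begin{equation}\label{cong2}
\chi e^2\equiv f,\qquad \chi eo\equiv g,\qquad \chi o^2\equiv-f^\flat
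\end{equation}
for a complex monic polynomial $f$ of degree $N$ and a polynomial $g=g^\flat$ of degree less than $N$. The pairs which occur are exactly those for which $ff^\flat+g^2=\Delta\chi$ and $f,g,f^\flat$ have no common zero at any $p_k$. Each pair determines $c$ up to one sign at each distinct eigenvalue. Such pairs exist for every $\Delta$ with roots in $\HH$, and for every $g$ of this form with $|g|<|\chi|$ on the axis.
\end{theorem}

\noindent\textbf{Proof.} Let hats refer to $\hat q(x)=Bq^*(-x)$, the complex conjugate of $\tilde q$. Conjugating a potential replaces each of its scattering functions $F(p)$ by $F(p^*)^*$. Hence $\hat a=a$, $\hat b^T=\tilde b^\sharp$ and $\hat c^T=\tilde c^\sharp$, and (\ref{key}) holds with these substitutions.

If $\hat q=q$, it follows as in Theorem \ref{T1} that $\Psi=T^{-1}B$ and $\Psi(-p^*)^\dagger=BT(p)$ in $\HH$. This gives (\ref{sym2}). Conversely, if (\ref{sym2}) holds, then $U(p)=\Psi(-p^*)^\dagger$ satisfies (\ref{U}) with $b^T$ and $c^T$ in place of $b^\sharp$ and $c^\sharp$. Steps (1) and (2) of that proof do not depend on the form of these row vectors, so $U=BT$. Then (\ref{key}) gives $b\hat b^T=bb^T$ and $c\hat c^T\equiv cc^T$. Since $|\hat b|=|b|$, the data agree, and $\hat q=q$ by Lemma \ref{L1}.

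For solitons, $\Psi=L/\Delta$, where $L=L^T$ has leading term $p^NB$ and $L\equiv\chi cc^T$. Condition (\ref{sym2}) becomes $\adj L^\flat=-L$. In the basis where $c=(e,o)^T$, it says that $L=\left(\begin{smallmatrix}f&g\\g&-f^\flat\end{smallmatrix}\right)$ with $g^\flat=g$. This is (\ref{cong2}).

If (\ref{cong2}) holds, then $L(p_k)\ne0$, and $ff^\flat+g^2$ is divisible by $\Delta$. Its roots are symmetric under $p\to-p^*$, so it equals $\Delta\chi$. Conversely, under these two conditions the symmetric matrix $\Pi=L/\chi$ has rank one at $p_k$, and hence a nonzero diagonal entry. Then (\ref{loc1}) solves $cc^T\equiv\Pi$. Two solutions differ by a factor with $\lambda^2\equiv1$, which is a sign at each eigenvalue.

Finally, let $|g|<|\chi|$ on the axis. There, $\Delta\chi-g^2=(-1)^N(|\chi|^2-|g|^2)\neq0$. Taking the roots of this polynomial in the left half plane as the roots of $f$, we get $ff^\flat+g^2=\Delta\chi$ and $f(p_k)\ne0$. $\Box$

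\section{Summary and discussion}

In this paper, we derived necessary and sufficient symmetry relations for the scattering data of the nonlocal NLS equation (\ref{NLS}), allowing radiation and arbitrary discrete spectra. For solitons, we solved these relations by a polynomial factorization. This gave all $N$-solitons, with $N+2\lfloor N/2\rfloor$ real parameters for each symmetric spectrum, and it settles the problem posed in \cite{Yang2018}. We also obtained a sharp power bound, explicit double-pole and three-soliton families, and the corresponding classification for the reverse-space-time equation (\ref{RXT}).

The relations look complicated when one eigenvector is expressed through the others. They are simple in terms of the products $cc^\sharp$, because these products are the singular data of the inverse of the matrix $T$. Standing eigenvalues obey the same equations as the others, together with the sign condition in (\ref{sign}).

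Some questions remain. Theorems \ref{T1} and \ref{T5} assume that $a$ has no zeros on the continuous spectrum. This is automatic for solitons but not for general initial data. Our proofs also rely on the linearity of the adjugate for $2\times2$ matrices, so the four-component reductions of \cite{Yang2018} need a further idea. Dark solitons and rogue waves, which have nonzero backgrounds, were not considered here.

\end{document}
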